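# Nested ladders – quantum emulation that does not pay per term or per gate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give algorithms which replace the term-by-term and gate-by-gate loops of emulators like QuESTlink. Any fermionic or qubit operator whose terms each involve a bounded number of sites can be applied exactly to an $n$-qubit state-vector in $O(n2^n)$ time, however many terms it has. With recent circuits for Kronecker products, $O(\sqrt n\,2^n)$ arithmetic operations suffice. For a molecular Hamiltonian, the usual cost is $\Theta(n^42^n)$, and fast matrix multiplication reaches only $n^{2+o(1)}2^n$. Our bounds also hold for all reduced density matrices of fixed order. We then emulate circuits to inverse-polynomial accuracy, at a cost governed by their rotation angles rather than their gate count.

## 1. Foreword

This manuscript counts exact operations on complex numbers, in two ways.

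- The *plain* algorithms are explicit loops, and all of their work is counted, with unit-cost array indexing.
- The *fast* algorithms call the Kronecker-product circuits quoted in Section 3.3. Only arithmetic is counted, and the wiring of those circuits is taken as precomputed.

To treat both at once, we write $\kappa(m)=m$ in the plain case and $\kappa(m)=\sqrt m$ in the fast case. Nothing here has been implemented or timed.

## 2. Introduction

QuESTlink, by Jones and Benjamin [1], connects Mathematica to the QuEST emulator [2]. Its benchmarks show that the connection adds little overhead, so large tasks are limited by the backend. That backend sweeps through all $2^n$ amplitudes at least once per gate, and at least once per Hamiltonian term. Gate fusion [3] and distribution [4] accelerate these sweeps, but leave the worst-case scaling intact.

For circuits, the scaling changed in 2026. OpenAI showed that a layer of Hadamard gates can be applied in $o(n2^n)$ operations, and needs $\Omega(\sqrt n\,2^n)$ [5]. Alman matched this lower bound [6], and Ye's Theorem 14.3 [7] covers any layer of small gates. A circuit of $G$ gates and depth $d$ can therefore be emulated layer by layer in $O(\sqrt{Gd}\,2^n)$ operations. This is the best general bound we know. It still charges a tiny rotation as much as a large one, and Trotter circuits consist of tiny rotations.

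For molecular Hamiltonians, with their $\Theta(n^4)$ terms, the standard method is that of Knowles and Handy [8], also used in fermionic emulators [9]. It forms $n^2$ intermediate vectors and multiplies them by an $n^2\times n^2$ matrix. Rectangular matrix multiplication [10] lowers its cost to $n^{2+o(1)}2^n$, which is the best bound we know. Grouping terms into commuting families does no better, since $\Omega(n^2)$ families are needed [11]. Alman's method for $t$-sparse matrices [7, Lemma 15.2] uses a batch of vectors exponential in $t$, which a single state cannot supply when $t\gg n$.

We pass the $n^2$ barrier by storing every coefficient of the Hamiltonian in a constant number of *diagonal* matrices. Nested commutators with fixed sums of ladder operators then turn those diagonals into the Hamiltonian.

Several ingredients have precedents. Alman also uses commutators to cancel unwanted terms in a linear circuit, as described in [7, Section 15.2]. For qubit operators, though not fermionic ones, bounds like those of Theorems 1 and 2 also follow from overlapping tomography [11–13]. Theorem 3 truncates a series in the manner of [14]. Theorem 4 combines the bases of [11, 12] with a Wilcox product expansion [15] and a locality argument like those of [16, 17].

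### 2.1 Facilities

We prove that an emulator can do the following.

- Apply any bounded-weight operator exactly, at cost $O(\kappa(n)2^n)$ (Theorem 1).
- Evaluate all bounded-weight expectation values together, at the same cost (Theorem 2).
- Emulate a fermionic or noisy qubit circuit of total strength $\Lambda$, at cost $\Lambda\,\kappa(n)\,n^{o(1)}$ per amplitude (Theorem 3).
- Emulate a unitary qubit circuit with its depth replaced by the largest total angle along a causal path, up to an arbitrarily small power of $n$ (Theorem 4).

The last two statements assume polynomially many gates and inverse-polynomial error.

## 3. Technical summary

### 3.1 Operator review

We treat two kinds of site together, using one kind throughout any given operator.

- *Qubit* sites have $a_j=|0\rangle\langle1|_j$, and we set $s=+1$.
- *Fermionic* sites have $a_j=Z_1\cdots Z_{j-1}|0\rangle\langle1|_j$, and we set $s=-1$.

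We call $a_j$ and $a_j^\dagger$ ladder operators. Ladder operators $b,b'$ on different sites obey $bb'=s\,b'b$. In both cases $N_j=a_j^\dagger a_j$ is diagonal, and we write $N_W=\prod_{j\in W}N_j$.

For disjoint sets of sites $C,A,R$, define the *monomial*

$$M(C,A,R)=\prod_{j\in C}a_j^\dagger\;\prod_{j\in A}a_j\;N_R ,$$

with products taken in increasing order. Its *support* is $C\cup A\cup R$, and its *weight* is the size of its support. It has $|C|+|A|$ *flips*.

The monomials are linearly independent. Different pairs $(C,A)$ occupy disjoint matrix entries, and for a fixed pair the sets $R$ give independent functions of the remaining bits. The monomials supported inside any given set span an algebra, by the commutation relations.

An operator has *weight at most $w$* if it is a combination of monomials of weight at most $w$. The weight of a product is at most the sum of the weights. Every Jordan–Wigner Pauli string of a molecular Hamiltonian is supported on at most four fermionic sites, however long the string is.

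### 3.2 Architecture

A *ladder sum* is an operator $L=\sum_ju_ja_j^\dagger$ or $L=\sum_ju_ja_j$. If the flip counts of all monomials in $O$ have the same parity $|O|$, define the bracket

$$\partial_L(O)=LO-s^{|O|}OL .$$

This reverses parity and is linear in $L$. Direct expansion gives

$$\partial_L(OO')=\partial_L(O)\,O'+s^{|O|}O\,\partial_L(O'), \tag{1}$$

$$\partial_{a_j^\dagger}(N_j)=-a_j^\dagger,\qquad \partial_{a_j}(N_j)=a_j, \tag{2}$$

$$\partial_b\,\partial_{b'}=s\,\partial_{b'}\,\partial_b , \tag{3}$$

where $b,b'$ are ladder operators on different sites. A bracket with $a_j$ or $a_j^\dagger$ annihilates any operator supported away from $j$, and maps operators on site $j$ to operators on site $j$.

To see the idea, take fermionic sums $L^+=\sum u_ja_j^\dagger$ and $L^-=\sum v_ja_j$. For $j\ne l$,

$$\partial_{L^-}\partial_{L^+}(N_jN_l)=u_jv_l\,a_j^\dagger a_l+u_lv_j\,a_l^\dagger a_j-u_jv_jN_l-u_lv_lN_j .$$

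The same two ladder sums thus convert every term of a diagonal matrix $\sum d_{jl}N_jN_l$ into hopping terms at once. We now show that all operators arise in this way.

Fix a set $J$ of $m$ sites, and let $y_j$ be the $j$-th prime. For integers $i\ge1$ and $\rho\ge0$, put

$$L^+_{i\rho}=\sum_{j\in J}j^{\,i-1}y_j^{\rho}\,a_j^\dagger,\qquad L^-_{i\rho}=\sum_{j\in J}j^{\,i-1}y_j^{-\rho}\,a_j .$$

Define the *nest*

$$\mathcal N_{\alpha\beta\rho}=\partial_{L^-_{\beta\rho}}\cdots\partial_{L^-_{1\rho}}\;\partial_{L^+_{\alpha\rho}}\cdots\partial_{L^+_{1\rho}},$$

and write $\mu(v,\alpha,\beta)=v!/\big(\alpha!\,\beta!\,(v-\alpha-\beta)!\big)$.

**Lemma 1.** *The operators $\mathcal N_{\alpha\beta\rho}(N_W)$, where*

$$W\subseteq J,\qquad \alpha+\beta\le|W|\le w,\qquad 0\le\rho<\mu(|W|,\alpha,\beta),$$

*form a basis of the operators of weight at most $w$ supported in $J$.*

*Proof.* Put $f=\alpha+\beta$, and expand each of the $f$ ladder sums by linearity. Each resulting term assigns a site to every bracket, and vanishes unless all these sites lie in $W$. By (1), it is a product of single-site operators on $W$, with $N_j$ remaining on each unassigned site.

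If two brackets share a site, then fewer than $f$ sites are assigned. Such a term contains only monomials with fewer than $f$ flips.

Otherwise, the raising brackets occupy a set $C$ of size $\alpha$, and the lowering brackets occupy a disjoint set $A$ of size $\beta$. By (2), the term is $\pm M(C,A,R)$ times the product of the selected coefficients, where $R=W\setminus(C\cup A)$. By (3), exchanging the sites of two raising brackets, or of two lowering brackets, multiplies the sign by $s$. Summing over all assignments gives

$$\mathcal N_{\alpha\beta\rho}(N_W)=\sum_{C,A}\pm\,\Delta(C)\,\Delta(A)\left(\frac{y_C}{y_A}\right)^{\rho}M(C,A,R)\;+\;E . \tag{4}$$

Here $y_C=\prod_{j\in C}y_j$, and the signs do not depend on $\rho$. The remainder $E$ is supported in $W$, and its monomials have fewer than $f$ flips.

The factor $\Delta(C)$ is formed from the square matrix $(j^{\,i-1})$, with $j\in C$ and $1\le i\le|C|$. For fermions it is the determinant, which is a nonzero Vandermonde determinant. For qubits it is the permanent, which is positive. We set $\Delta(\emptyset)=1$.

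Now fix $W,\alpha,\beta$. There are $\mu(|W|,\alpha,\beta)$ pairs $(C,A)$, and their ratios $y_C/y_A$ are distinct by unique factorisation. As $\rho$ varies, the coefficients displayed in (4) therefore form a square Vandermonde matrix with nonzero column scalings. This matrix is invertible.

Order the monomials by flips, and the proposed basis by $\alpha+\beta$. The matrix expressing the latter in terms of the former is then block triangular, with these invertible matrices on its diagonal. ∎

### 3.3 Kernels

Our fast bounds use one external result, Theorem 14.3 of Ye [7]. Consider square matrices of orders between $2$ and $q$ over a field of characteristic zero, whose Kronecker product has order $N$. For every $d\ge1$, that product factorises into $d$ matrices with at most

$$c\,dN\,2^{\,cq^2\log_2N/(d^2\log_22q)}$$

nonzero entries in total, where $c$ is an absolute constant.

**Lemma 2.**

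*(a) A Kronecker product of fixed one- and two-qubit matrices on $m$ of the $n$ qubits can be applied at cost $O(\kappa(m)2^n)$.*

*(b) A ladder sum on $m$ sites can be applied at cost $O(\kappa(m)2^n)$. The plain algorithm uses $m2^{n-1}$ multiply-adds.*

*(c) A multilinear polynomial of degree at most $w$ can be tabulated on $\{0,1\}^m$ with at most $w2^m$ additions. Its exponential can be tabulated with as many multiplications, given the exponentials of its coefficients.*

*Proof.* (a) The plain algorithm applies one factor at a time. For the fast bound, take $q=4$ and $d=\lceil\sqrt m\rceil$ above, and run the circuit on each of the $2^{n-m}$ sub-arrays.

(c) Write the polynomial as $D_0+x_mD_1$, where $D_1$ has degree at most $w-1$. Tabulate both parts in the two halves of an array, then add the first half to the second. Constants need no additions. By induction, the count is at most $w2^{m-1}+(w-1)2^{m-1}+2^{m-1}=w2^m$. For the exponential, replace additions by multiplications.

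(b) Each ladder operator has $2^{n-1}$ nonzero entries, which gives the plain count. The fermionic signs come from a running parity.

For the fast bound, conjugation by the diagonal matrix $\prod_ju_j^{N_j}$ reduces $\sum u_ja_j^\dagger$ to $\sum a_j^\dagger$. Lowering sums follow by transposition.

For qubits, $\sum a_j^\dagger=\frac12\sum X_j-\frac{\mathrm i}2\sum Y_j$. Each of these two sums is diagonalised by a Kronecker product, so (a) applies.

For fermions, relabelling the modes is a signed permutation of the amplitudes, so we may assume the sites are $1,\dots,m$. Let

$$B=\prod_{i\le m/2}\big(1+a_{2i}^\dagger a_{2i-1}\big).$$

Both $B$ and $B^{-1}$ are Kronecker products of fixed $4\times4$ matrices. Since $Ba_{2i-1}^\dagger B^{-1}=a_{2i-1}^\dagger+a_{2i}^\dagger$, we have

$$\sum_{j\le m}a_j^\dagger=B\Big(\sum_{\text{odd }j\le m}a_j^\dagger\Big)B^{-1}.$$

The cost per amplitude therefore satisfies $T(m)\le T(\lceil m/2\rceil)+O(\sqrt m)$, with $T(1)=O(1)$. Hence $T(m)=O(\sqrt m)$. ∎

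## 4. Guide to the routines

### 4.1 Applying operators

**Theorem 1.** *Let $H$ have weight at most $w$ and be supported on $m$ sites. Then $H|\psi\rangle$ can be computed exactly at cost $O(5^w\kappa(m)2^n)$, after preprocessing the coefficients of $H$ at cost $(2m)^{O(w)}$. The plain algorithm uses $w+3$ arrays of length $2^n$.*

*Proof.* The space in Lemma 1 has dimension at most $(3m+1)^w$. Gaussian elimination therefore expands $H$ in that basis within the stated preprocessing cost. The nests do not depend on $W$, so we can collect terms:

$$H=\sum_{\alpha+\beta\le w}\;\sum_{\rho<\mu(w,\alpha,\beta)}\mathcal N_{\alpha\beta\rho}(D_{\alpha\beta\rho}). \tag{5}$$

Each $D_{\alpha\beta\rho}$ is a combination of the $N_W$ with $|W|\le w$. There are $3^w$ such diagonals, and we tabulate them one at a time by Lemma 2(c).

Consider one nest, with ladder sums $L_1,\dots,L_f$. Put $O_0=D$ and $O_i=\partial_{L_i}(O_{i-1})$. Then

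$$O_i|\psi\rangle=L_i\big(O_{i-1}|\psi\rangle\big)-s^{\,i-1}O_{i-1}\big(L_i|\psi\rangle\big). \tag{6}$$

This recursion applies $O_f$ using $2^f$ diagonal products and $2^{f+1}-2$ ladder sums. Both branches accumulate directly into the output, so each level needs one temporary array.

By the multinomial theorem, $\sum_{\alpha,\beta}\mu(w,\alpha,\beta)2^{\alpha+\beta}=5^w$. The whole of (5) thus needs $5^w$ diagonal products and fewer than $2\cdot5^w$ ladder sums. Lemma 2(b) gives the cost. The arrays are the input, the output, one diagonal and $w$ temporaries. ∎

### 4.2 Expectation values

**Theorem 2.** *Given $|\phi\rangle$ and $|\psi\rangle$, the values $\langle\phi|M|\psi\rangle$ for all monomials $M$ of weight at most $w$ can be computed exactly, at total cost $O(5^w\kappa(n)2^n)+(2n)^{O(w)}$.*

*Proof.* Take $J$ to be all $n$ sites. For each nest, (6) gives

$$\langle\phi|O_i|\psi\rangle=\langle L_i^\dagger\phi|O_{i-1}|\psi\rangle-s^{\,i-1}\langle\phi|O_{i-1}|L_i\psi\rangle .$$

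Unrolling this produces $2^f$ signed pairs of vectors $(\phi',\psi')$, using $2^{f+1}-2$ ladder sums. None of the pairs depends on the diagonal $O_0$.

Accumulate the array $F(x)=\sum\pm\overline{\phi'(x)}\,\psi'(x)$ over these pairs. Identifying bit strings with sets,

$$\langle\phi|\,\mathcal N_{\alpha\beta\rho}(N_W)\,|\psi\rangle=\sum_{x\supseteq W}F(x).$$

One application of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)^{\otimes n}$ yields these sums for every $W$. Repeating for all nests gives the matrix element of every basis operator of Lemma 1, with the same counts as in Theorem 1. A change of basis, at cost $(2n)^{O(w)}$, recovers the monomials. ∎

Taking $w=2k$ gives the entire $k$-particle reduced density matrix.

### 4.3 Circuits by total strength

Fix any norm on $\mathbb C^{2^n}$, with its induced operator norm. Consider gates $U_g=1+V_g$, for $g=1,\dots,G$, where each $V_g$ is supported on at most $k$ sites. Suppose that

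$$\|U_g\|\le1,\qquad\|V_g\|\le\lambda_g\le2,$$

with the $\lambda_g$ known. We call $\Lambda=1+\sum_g\lambda_g$ the *total strength* of the circuit.

For state-vectors we use the Euclidean norm, and a Pauli rotation $e^{-\mathrm i\theta P}$ admits $\lambda_g\le|\theta|$. A qubit density matrix is a vector on twice as many sites, and we use the trace norm. A rotation then admits $\lambda_g\le2|\theta|$, and a depolarising channel of error probability $\gamma$ admits $\lambda_g\le2\gamma$.

**Theorem 3.** *Fix $k$, let $0<\epsilon\le1$, and put $K=16\Lambda/\epsilon$. The output of the circuit on a unit-norm input can be computed to error $\epsilon$ at cost*

$$K^{O(1/\log\log K)}\,\Lambda\,\kappa(n)\,2^n\;+\;G\,(2n)^{O(\log K/\log\log K)} .$$

*In the fast case, $\Lambda\sqrt n$ may be replaced by $\sqrt{G\Lambda}$.*

When $G$ and $1/\epsilon$ are polynomial in $n$, the leading factor is $n^{o(1)}$ and the second term is $o(2^n)$.

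*Proof.* Scan the circuit, closing a window whenever the sum of its $\lambda_g$ reaches $1$. There are at most $\Lambda$ windows, and each has sum below $3$.

Expand the product of one window as $\sum_qT_q$, where $T_q$ is the sum of all time-ordered products of $q$ distinct $V_g$. Then $\|T_q\|\le3^q/q!$. Keeping only $q\le p$ incurs an error of at most $e^33^{p+1}/(p+1)!$. This is below $\epsilon/(2\Lambda)$ for some $p=O(\log K/\log\log K)$.

The exact windows are contractions. Truncating all of them therefore changes the output by at most

$$\big(1+\epsilon/(2\Lambda)\big)^{\Lambda}-1\le e^{\epsilon/2}-1\le\epsilon .$$

Each truncated window has weight at most $kp$. We obtain its monomial coefficients by updating $T_q\leftarrow T_q+V_gT_{q-1}$ for each gate, in decreasing $q$. This costs $(2n)^{O(kp)}$ per gate, and never touches the state.

A window of $G_i$ gates is supported on $m_i\le\min(n,kG_i)$ sites. Theorem 1 applies it at cost $O(5^{kp}\kappa(m_i)2^n)$, and $5^{kp}=K^{O(1/\log\log K)}$. Finally, $\sum_i\kappa(m_i)\le\Lambda\kappa(n)$, and Cauchy–Schwarz gives $\sum_i\sqrt{m_i}\le\sqrt{kG\Lambda}$. ∎

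### 4.4 Circuits by angular depth

For unitary qubit circuits, we need only pay for the angle accumulated *per qubit*. Call a sequence of Pauli rotations a *$\delta$-slice* if, for every qubit, the absolute angles of the gates touching it total at most $\delta$.

**Theorem 4.** *Fix $k$ and $p$, and let $\delta\le1$. Suppose a circuit of Pauli rotations, each on at most $k$ qubits, consists of $S$ consecutive $\delta$-slices. Its output can be computed to error $O(Sn\delta^{p+1})$ at cost $O(S\,\kappa(n)\log n\;2^n)$, after preprocessing polynomial in $n$ and the circuit size.*

*Proof.* Constants here depend only on $k$ and $p$. Call a family

$$U(z)=\prod_g\exp(-\mathrm i\theta_gz^{e_g}P_g),\qquad0\le z\le1,$$

*tame* if the positive integers $e_g$, the weights of the Pauli strings $P_g\ne1$, and the sum of $|\theta_g|$ at each qubit are all $O(1)$. After its angles are divided by $\delta$, a slice is the value at $z=\delta$ of a tame family.

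*Step 1: the generator is local.* We claim that for a tame family, $\Gamma(z)=\mathrm iU'(z)U(z)^\dagger$ satisfies

$$\Big\|\Gamma(z)-\sum_{l<p}z^l\Gamma_l\Big\|=O(nz^p). \tag{7}$$

Moreover, each $\Gamma_l$ is a real combination of Pauli strings of weight $O(1)$, whose absolute coefficients total $O(1)$ at each qubit.

Writing $U_{>g}$ for the gates after $g$, we have

$$\Gamma(z)=\sum_ge_g\theta_gz^{e_g-1}\,U_{>g}P_gU_{>g}^\dagger .$$

Write conjugation by gate $h$ as $\mathrm{id}+\mathcal S_h$. A Pauli string $Q$ which commutes with $P_h$ has $\mathcal S_h(Q)=0$. Otherwise, with $\varphi=2\theta_hz^{e_h}$,

$$\mathcal S_h(Q)=(\cos\varphi-1)\,Q-\mathrm i\sin\varphi\;P_hQ .$$

Expand the conjugations in time order, and stop expanding a branch once it contains $p$ factors $\mathcal S_h$. The remaining conjugations on that branch preserve its norm.

A branch vanishes unless its selected gates, together with $g$, form a connected set under overlap of supports. The sum of $\prod|\theta|$ over connected sets of at most $p+1$ gates touching a given qubit is $O(1)$. To see this, grow the set from that qubit one overlapping gate at a time. The choices at each step have total angle $O(1)$.

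Each stopped branch has norm $O(z^p\prod|\theta|)$, so together they contribute $O(nz^p)$. Every other branch is a real combination of $O(1)$ Pauli strings supported on its connected set. Its coefficients and their first $p$ derivatives are $O(\prod|\theta|)$ on $[0,1]$. Taylor's theorem proves the claim, and enumerating the branches computes the $\Gamma_l$ in polynomial time.

*Step 2: cancel one order at a time.* Suppose $\Gamma_0,\dots,\Gamma_{l-1}$ vanish, and $\Gamma_l=\sum_Qc_QQ$. Append the batch of gates

$$\exp\big(\mathrm i\,c_Qz^{l+1}Q/(l+1)\big),$$

in any order. The family remains tame. The batch is $1+O(z)$, and its own generator is $-z^l\Gamma_l+O(z^{l+1})$. Hence the new $\Gamma_0,\dots,\Gamma_l$ all vanish.

After $p$ batches, integrating (7) shows that the extended circuit at $z=\delta$ is within $O(n\delta^{p+1})$ of the identity. The slice is therefore within this distance of the inverse of the appended gates. All these operators are unitary, so the errors add over slices.

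*Step 3: apply the batches.* Assign each qubit a random basis from $X,Y,Z$. A string of weight at most $w=O(1)$ is diagonal in the resulting product basis with probability at least $3^{-w}$. By conditional expectations, we can find a basis capturing that fraction of the remaining strings. Since a batch has $n^{O(1)}$ strings, $O(\log n)$ bases capture them all.

In Step 2, order each batch by these bases. The gates sharing a basis amount to two Kronecker products and the exponential of a bounded-degree diagonal polynomial. By Lemma 2, they cost $O(\kappa(n)2^n)$. ∎

Every such circuit can be sliced. Let its *angular depth* $\tau$ be the largest total absolute angle along a causal chain of gates, or $1$ if that is larger. Give each gate a duration equal to its absolute angle, and start it as early as possible. Cutting time into intervals of length $\delta$, and splitting gates where needed, gives $\lceil\tau/\delta\rceil$ slices.

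Now take $\delta=\Theta\big((\epsilon/n\tau)^{1/p}\big)$ with $p>2/\eta$, for any fixed $\eta>0$. The error is at most $\epsilon$, and the cost after preprocessing is

$$O\big(\tau\,(n\tau/\epsilon)^{\eta}\,\kappa(n)\,2^n\big). \tag{8}$$

Angles can be taken in $[-\pi,\pi]$, so $\tau\le\pi d$ always holds. For circuits of small rotations, $\tau$ is far below $d$.

## 5. Demonstrations

We now apply these routines to the workloads of [1], assuming that $G$ and $1/\epsilon$ are polynomial in $n$.

### 5.1 Variational imaginary-time

Each iteration of this algorithm applies a molecular Hamiltonian

$$H=h_0+\sum_{ij}h_{ij}\,a_i^\dagger a_j+\sum_{ijkl}h_{ijkl}\,a_i^\dagger a_j^\dagger a_ka_l \tag{9}$$

to the ansatz state. Here the constants are much smaller than those of Theorem 1.

**Corollary 5.** *Once 13 diagonals are tabulated, any operator of the form (9) can be applied with $(108n+121)\,2^n$ multiply-adds. The tabulation takes at most $44\cdot2^n$ additions.*

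*Proof.* The operators (9) are spanned by the monomials with $|C|=|A|$ and $|C|+|R|\le2$. Consider the corresponding basis elements of Lemma 1, namely those with $\alpha=\beta$ and $|W|-\alpha\le2$.

Up to sign, $N_W$ is a normal-ordered product of $|W|$ creators and $|W|$ annihilators. By (1), each raising bracket replaces one annihilator with a scalar, and each lowering bracket does the same to one creator. This leaves $|W|-\alpha\le2$ of each, so these basis elements have the form (9). They are independent, and as numerous as the spanning monomials, so they span the same space.

The nests needed are therefore as follows.

| $\alpha=\beta$ | Degree of diagonal | Nests | Ladder sums per nest | Diagonal products per nest |
|---|---|---|---|---|
| 2 | 4 | 6 | 30 | 16 |
| 1 | at most 3 | 6 | 6 | 4 |
| 0 | at most 2 | 1 | 0 | 1 |

This totals 216 ladder sums and 121 diagonal products. Lemma 2 gives the stated counts. ∎

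If $|\psi\rangle$ has a definite electron number, so does every intermediate vector, and the two numbers differ by at most two. At any filling bounded away from $0$ and $1$, these sectors have comparable sizes. With the diagonals stored, a full configuration interaction product then costs $O(n)$ per determinant.

For an ansatz of $P$ rotations, reverse-mode differentiation [18] now gives the energy and its whole gradient in $O((P+n)2^n)$ time. The metric matrix still takes $O(P^2)$ gate applications [19], which we do not improve.

### 5.2 Trotterisation

Let the Pauli coefficients of (9) have absolute sum $\nu$. Any fixed-order Suzuki–Trotter circuit to time $t$ has $\Lambda=O(1+\nu t)$, whatever the ordering of its terms. Theorem 3 emulates it with

$$(1+\nu t)\,n^{1/2+o(1)}\,2^n$$

fast operations, regardless of the number of repetitions. The result approximates the output of the circuit itself, so its Trotter error can be studied.

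The same bound holds for every sampled qDRIFT circuit [20]. At constant target accuracy, these have $G=\Theta(\nu^2t^2)$ gates. We thus pay $\sqrt G\,n^{1/2+o(1)}$ per amplitude. A layer holds at most $n$ gates, so the layer-by-layer bound is at least of order $G/\sqrt n$.

Next take the Heisenberg ring of [1], evolved to $t=n$ by $r$ first-order repetitions. Each repetition is a $(7t/r)$-slice, however its terms are shuffled. If $r\ge7n^{1+\eta}$, we can group the repetitions into $O(n^{1+\eta})$ slices with $\delta=n^{-\eta}$. Theorem 4, with $p$ large enough, then gives $O(n^{3/2+\eta}\log n)$ fast operations per amplitude.

The usual commutator bound [16] prescribes $r=\Theta(n^3)$ for constant accuracy. That circuit costs order $n^4$ per amplitude gate by gate, and at least order $n^{7/2}$ layer by layer.

### 5.3 Noisy Trotterisation

Follow every gate of the ring circuit by depolarising noise of probability $\gamma$, as in [1]. Then $\Lambda=O(nt+\gamma G)$ for $t\ge1$. Theorem 3 computes the final density matrix with

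$$n^{o(1)}\min\big\{\Lambda\sqrt n,\ \sqrt{G\Lambda}\big\}\,4^n$$

fast operations. This is polynomially faster than gate-by-gate emulation when $\gamma$ and $t/r$ are below $n^{-\eta}$. It also beats the layer-by-layer bound when they are below $n^{-1-\eta}$.

## 6. Benchmarking by operation count

We compare proven counts per amplitude, omitting constant factors. The number $k$ is fixed.

| Task | Direct loop | Best earlier bound we know | Plain | Fast |
|---|---|---|---|---|
| Molecular Hamiltonian | $n^4$ | $n^{2+o(1)}$ | $n$ | $\sqrt n$ |
| $k$-particle density matrix | $n^{2k}$ | $n^{k+o(1)}$ | $n$ | $\sqrt n$ |
| Circuit of strength $\Lambda$ | $G$ | $\sqrt{Gd}$ | $\Lambda n^{1+o(1)}$ | $\Lambda n^{1/2+o(1)}$ |
| Qubit circuit of angular depth $\tau$ | $G$ | $\sqrt{Gd}$ | $\tau n^{1+\eta}$ | $\tau n^{1/2+\eta}$ |

The first two rows are exact. In the last two, our methods have inverse-polynomial error, whereas the earlier ones are exact.

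The saving of Corollary 5 begins at modest sizes. For a generic operator (9), the double excitations alone have $n(n-1)(n-2)(n-3)/64$ nonzero entries per row on average.

| $n$ | Double excitations per row | $108n+121$ |
|---|---|---|
| 20 | 1,817 | 2,281 |
| 22 | 2,743 | 2,497 |
| 30 | 10,277 | 3,361 |
| 40 | 34,271 | 4,441 |

These counts are not runtimes, and several limitations apply.

- Spin and spatial symmetries reduce the direct count, so the crossover for real molecules will come later.
- We chose the primes $y_j$ for ease of proof. They give poorly conditioned systems, and double precision may not suffice.
- The fast algorithms and both circuit theorems are asymptotic results, with unoptimised constants.
- The benchmark circuit of [1] has large random angles, so $\tau=\Theta(d)$. For such circuits we do not improve on the layer-by-layer bound.

## 7. Future work

- Choosing ladder coefficients which make the blocks of Lemma 1 well conditioned, and testing them on multicore and GPU hardware.
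- Applying one ladder sum to a single state in $o(\sqrt n\,2^n)$ operations. Any such bound would carry over to Theorem 1.
- Extending Theorem 4 to fermionic and noisy circuits.

## 8. Conclusion

This manuscript showed that every bounded-weight operator is a sum of a constant number of nested brackets around diagonal matrices. Applying a molecular Hamiltonian, or computing all of a state's fixed-order reduced density matrices, therefore costs only a constant factor more than one layer of single-qubit gates. We then emulated circuits at a cost set by their rotation angles. This gives polynomial savings over both gate-by-gate and layer-by-layer emulation for finely stepped Trotter, qDRIFT and weakly noisy circuits.

## References

[1] T. Jones and S. Benjamin, *QuESTlink – Mathematica embiggened by a hardware-optimised quantum emulator*, arXiv:1912.07904.

[2] T. Jones, A. Brown, I. Bush and S. C. Benjamin, *QuEST and high performance simulation of quantum computers*, Sci. Rep. 9, 10736 (2019).

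[3] T. Häner and D. S. Steiger, *0.5 petabyte simulation of a 45-qubit quantum circuit*, Proc. SC17 (2017).

[4] T. Jones, B. Koczor and S. C. Benjamin, *Distributed simulation of statevectors and density matrices*, arXiv:2311.01512.

[5] OpenAI, *An explicit power saving for the exact discrete Fourier transform*, and *The logarithmic exponent of finite Fourier transforms*, preprints (2026).

[6] J. Alman, *Optimal-size linear circuits for the Walsh–Hadamard transform and all finite abelian Fourier transforms*, preprint (2026), cited as described in [7].

[7] L. Ye, *Depth–size tradeoffs for the Walsh–Hadamard transform*, arXiv:2612.27217.

[8] P. J. Knowles and N. C. Handy, *A new determinant-based full configuration interaction method*, Chem. Phys. Lett. 111, 315 (1984).

[9] N. C. Rubin et al., *The Fermionic Quantum Emulator*, Quantum 5, 568 (2021).

[10] G. Lotti and F. Romani, *On the asymptotic complexity of rectangular matrix multiplication*, Theor. Comput. Sci. 23, 171 (1983). For recent exponents, see P. Uznański, arXiv:2610.10494.

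[11] X. Bonet-Monroig, R. Babbush and T. E. O'Brien, *Nearly optimal measurement scheduling for partial tomography of quantum states*, Phys. Rev. X 10, 031064 (2020).

[12] J. Cotler and F. Wilczek, *Quantum overlapping tomography*, Phys. Rev. Lett. 124, 100401 (2020).

[13] K. Hansenne et al., *Optimal overlapping tomography*, preprint (2024).

[14] D. W. Berry, A. M. Childs, R. Cleve, R. Kothari and R. D. Somma, *Simulating Hamiltonian dynamics with a truncated Taylor series*, Phys. Rev. Lett. 114, 090502 (2015).

[15] R. M. Wilcox, *Exponential operators and parameter differentiation in quantum physics*, J. Math. Phys. 8, 962 (1967).

[16] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, *Theory of Trotter error with commutator scaling*, Phys. Rev. X 11, 011020 (2021).

[17] J. Haah, M. B. Hastings, R. Kothari and G. H. Low, *Quantum algorithm for simulating real time evolution of lattice Hamiltonians*, Proc. FOCS (2018).

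[18] T. Jones and J. Gacon, *Efficient calculation of gradients in classical simulations of variational quantum algorithms*, arXiv:2009.02823.

[19] T. Jones, *Efficient classical calculation of the Quantum Natural Gradient*, arXiv:2011.02991.

[20] E. Campbell, *Random compiler for fast Hamiltonian simulation*, Phys. Rev. Lett. 123, 070503 (2019).
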